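\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=0.9in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\textit{#1}}\enspace\ignorespaces}
\newcommand{\para}[1]{\par\smallskip\noindent\underline{#1}\enspace\ignorespaces}
\newcommand{\R}{\mathbb R}
\newcommand{\mh}{\mu^{1/2}}
\newcommand{\la}{\langle v\rangle}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dk}{d_{\mathrm{kin}}}
\newcommand{\Ck}{C_{\mathrm{kin}}}
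\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\sM}{\mathscr M}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ddt}{\frac{d}{dt}}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title[Landau equation in bounded domains]{A Short Proof of Global Well-Posedness for the Landau Equation in Bounded Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q20, 35K65, 35B65, 82C40}
\keywords{Landau equation, in-flow, diffuse reflection, grazing set, barrier}

\begin{document}

\begin{abstract}
Ouyang and Wu proved global well-posedness of the Landau equation near a Maxwellian in bounded $C^3$ domains, for in-flow and diffuse reflection and all $-3\le\gamma\le1$, with sharp derivative bounds at the grazing set. We give a short proof of their two theorems under the same hypotheses. One explicit supersolution gives the exponent $1/2$ at grazing points. Elsewhere, taking the distance to the wall as the time variable reduces the boundary estimates to the interior Schauder estimate. No blow-up argument, Liouville theorem or lift of the boundary data is needed. One construction and one energy inequality treat both boundary laws, and the decay under diffuse reflection is exponential for every $\gamma$.
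\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Landau equation models a plasma whose collisions act through many small deflections, and hence as a diffusion in velocity. For a confined plasma, one may prescribe the entering particles (in-flow), or let the wall re-emit the particles that hit it (diffuse reflection). Under either law, solutions lose smoothness at velocities tangent to the wall. Ouyang and Wu \cite{OW} quantified this loss near equilibrium and deduced global well-posedness. This paper gives a short proof of their two main theorems.

\subsection{Formulation of the Problem}

Let $\Omega\subset\R^3$ be bounded, connected and of class $C^3$, with outward normal $n$. Fix $\gamma\in[-3,1]$ and put
\[
a_\gamma(v)=|v|^{\gamma+2}\Bigl(I-\frac{v\otimes v}{|v|^2}\Bigr),\qquad b_\gamma=\divv a_\gamma,\qquad c_\gamma=\divv b_\gamma .
\]
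Thus $c_\gamma=-2(\gamma+3)|v|^\gamma$ for $\gamma>-3$, and $c_{-3}=-8\pi\delta_0$. With $Y=\partial_t+v\cdot\nabla_x$, the equation is $YF=Q(F,F)$, where
\[
Q(G,H)=\divv_v\bigl((a_\gamma*G)\nabla_vH-(b_\gamma*G)H\bigr)=(a_\gamma*G):D_v^2H-(c_\gamma*G)H .
\]
Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and define
\[
\Gamma(h_1,h_2)=\mu^{-1/2}Q(\mh h_1,\mh h_2),\qquad Kh=\Gamma(h,\mh),\qquad Lh=-\Gamma(\mh,h)-Kh .
\]
For $F=\mu+\mh f$ the equation becomes
\begin{equation}\label{eq:main}
Yf+Lf=\Gamma(f,f),\qquad f(0)=f_0 .
\end{equation}
Let $\Sigma=\partial\Omega\times\R^3$ and $\Sigma_\pm=\Sigma\cap\{\pm n\cdot v>0\}$. Write $\tau f$ for the trace on $\Sigma$ and $\tau_\pm f$ for its restrictions to $\Sigma_\pm$. The in-flow law is $\tau_-f=g$. The diffuse law is
\begin{equation}\label{eq:diffuse}
\tau_-f=P_-\tau_+f:=\sqrt{2\pi}\,\mh\,\fj_f,\qquad \fj_f(t,x)=\int_{n\cdot v>0}\tau_+f\,\mh\,n\cdot v\,dv .
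\end{equation}
Note that $P_-\mh=\mh$. In every estimate below we set $g=0$ in the diffuse case.

\subsection{Notation}

Fix $\alpha\in(0,\frac14)$, and let $\omega=e^{-\alpha|v|^2}$ and $\la=(1+|v|^2)^{1/2}$. Unless we say otherwise, the constants $c,C>0$ depend only on $\Omega,\gamma,\alpha$.

\para{Norms} We write $\|h\|$ for the norm of $L^2=L^2(\Omega\times\R^3)$ and $|h|_2$ for that of $L^2_v$. On $\Sigma$ or $\Sigma_\pm$, $\|h\|_\Sigma$ is the $L^2$ norm for the measure $|n\cdot v|\,dS\,dv$. In the bulk and on the boundary, $\|h\|_\alpha=\|h/\omega\|_{L^\infty}$. With $\sigma=a_\gamma*\mu$,
\[
|h|_V^2=\int_{\R^3}\bigl(\sigma\nabla_vh\cdot\nabla_vh+\la^{\gamma+2}h^2\bigr)dv,\qquad \|h\|_V^2=\int_\Omega|h|_V^2\,dx .
\]
The space $V$ is defined by the last norm, and $V'$ is its dual.

\para{Geometry} For $z=(t,x,v)$, let $\dk(z,z_0)=|t-t_0|^{1/2}+|x-x_0-(t-t_0)v_0|^{1/3}+|v-v_0|$ and
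\[
Q_r(z_0)=\{t_0-r^2<t\le t_0,\ |x-x_0-(t-t_0)v_0|<r^3,\ |v-v_0|<r\},\qquad Q_r=Q_r(0).
\]
The spaces $\Ck^\theta$ are the H\"older spaces for $\dk$, whereas $C^\theta$ always refers to the Euclidean distance. A \emph{dilation} is a map $(t,x,v)\mapsto(r^2t,r^3x,rv)$. Let $d(x)=\operatorname{dist}(x,\partial\Omega)$. Fix a collar $\{d<d_0\}$ in which the nearest boundary point $p(x)$ is unique, and set
\[
\rho(x,v)=d(x)^{1/3}+|n(p(x))\cdot v|\quad\text{in the collar},\qquad \rho=1\quad\text{outside it}.
\]
We fix $\bar n\in C^1(\overline\Omega;\R^3)$ with $\bar n=n$ on $\partial\Omega$ and $|\bar n|\le1$. We also fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$, and put $\chi_R=\chi(v/R)$.

\subsection{Solution Classes}

The following notions are those of \cite{OW}. Traces are constructed in Section~\ref{sec:trace}.

\begin{definition}
A \emph{weak solution} on $[0,T]$ is a function $f\in C([0,T];L^2)\cap L^2(0,T;V)$, with $\sup_t\|f(t)\|_\alpha<\infty$, that satisfies \eqref{eq:main} in distributions and whose trace satisfies the boundary law. It is \emph{strong} if $D_v^2f$, $Yf$, $Lf$ and $\Gamma(f,f)$ belong to $L^2((0,T)\times\Omega\times\R^3)$.
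\end{definition}

\subsection{Main Results}

Set $\dot f_0=-v\cdot\nabla_xf_0-Lf_0+\Gamma(f_0,f_0)$.

\begin{assumption}\label{as:data}
The function $f_0$ is in $C^5(\overline\Omega\times\R^3)$, its derivatives of order at most five have finite $\|\cdot\|_\alpha$ norm, and $\mu+\mh f_0\ge0$. Moreover, one of the following holds.
\begin{enumerate}
\item \emph{In-flow.} The function $g$ is in $C^5([0,\infty)\times\overline\Omega\times\R^3)$. Its derivatives of order at most five, restricted to $\Sigma_-$, are bounded in $\|\cdot\|_\alpha$ on bounded time intervals. On $\Sigma_-$ we have $\mu+\mh g\ge0$, $f_0=g(0)$ and $\dot f_0=\partial_tg(0)$.
\item \emph{Diffuse reflection.} Both $f_0$ and $\dot f_0$ satisfy \eqref{eq:diffuse}, and $\iint\mh f_0\,dx\,dv=0$.
\end{enumerate}
\end{assumption}

\begin{theorem}[In-flow]\label{thm:in}
There are $\delta_*,\lambda_*,\varepsilon_*>0$ and $C_*\ge1$, depending only on $\Omega,\gamma,\alpha$, with $C_*\varepsilon_*\le\delta_*/2$, such that the following holds. Suppose that Assumption~\ref{as:data}(i) holds and that $\varepsilon:=\|f_0\|_\alpha+\sup_t\|g(t)\|_\alpha\le\varepsilon_*$. Then there is a global weak solution $f$, with $\mu+\mh f\ge0$, having these properties.
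\begin{enumerate}
\item \textbf{Global bounds.} For all $t\ge0$,
\begin{gather}
\sup_s\|f(s)\|+\sup_s\|f(s)\|_\alpha\le C_*\varepsilon\le\delta_*/2,\label{eq:T1}\\
\|f(t)\|^2\le C_*e^{-2\lambda_*t}\|f_0\|^2+C_*\int_0^te^{-2\lambda_*(t-s)}\|g\|_\Sigma^2\,ds,\label{eq:T2}\\
\int_0^t\bigl(\|f\|_V^2+\|\tau f\|_\Sigma^2\bigr)ds\le C_*\Bigl(\|f_0\|^2+\int_0^t\|g\|_\Sigma^2\,ds\Bigr).\label{eq:T3}
\end{gather}
\item \textbf{Regularity.} The solution is in $\Ck^{1/2}$ on compact subsets of $[0,\infty)\times\overline\Omega\times\R^3$. For each $T$ there are $C_T$ and $\alpha_T\in(0,\alpha)$, which may depend on the derivative bounds of the data, such that for $0<t<T$,
\begin{equation}\label{eq:T4}
e^{\alpha_T|v|^2}|\nabla_vf|\le C_T(1+\rho^{-1/2}),\qquad e^{\alpha_T|v|^2}\bigl(|D_v^2f|+|Yf|\bigr)\le C_T(1+\rho^{-3/2}).
\end{equation}
For every $m\ge0$, the functions $\la^mD_v^2f$, $\la^mYf$, $\la^mLf$ and $\la^m\Gamma(f,f)$ are in $L^2((0,T)\times\Omega\times\R^3)$. In particular, $f$ is strong.
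\item \textbf{Uniqueness and stability.} Fix $T$, and consider weak solutions on $[0,T]$ with $\sup_t\|\cdot\|_\alpha\le\delta_*$. The only one with data $(f_0,g)$ is $f$. Let $f_k$ be such solutions, with $f_k(0)\to f_0$ in $L^2$ and $\int_0^T\|g_k-g\|_\Sigma^2\to0$. Then $f_k\to f$ in $C([0,T];L^2)\cap L^2(0,T;V)$, and $\int_0^T\|\tau f_k-\tau f\|_\Sigma^2\to0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Diffuse reflection]\label{thm:diff}
Suppose that Assumption~\ref{as:data}(ii) holds and that $\|f_0\|_\alpha\le\varepsilon_*$. Then all conclusions of Theorem~\ref{thm:in} hold for the diffuse law, with $g=g_k=0$ in the estimates. In addition, $\iint\mh f(t)=0$ for all $t$. For each $T$ we have $\fj_f\in C^{\kappa_T}([0,T]\times\partial\Omega)$ for some $\kappa_T\in(\frac23,1)$. In part (iii), $\fj_{f_k}\to\fj_f$ in $L^2((0,T)\times\partial\Omega)$.
\end{theorem}

\begin{corollary}[Decay]\label{cor:decay}
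For both boundary laws,
\begin{equation}\label{eq:T5}
\|f(t)\|_\alpha\le C\Bigl(e^{-\lambda_*t}\|f_0\|_\alpha+\sup_{s\le t}e^{-\lambda_*(t-s)}\|g(s)\|_\alpha\Bigr).
\end{equation}
\end{corollary}

These are the main results of \cite{OW}, with one improvement. For diffuse reflection and $\gamma<-2$, the rate in \cite{OW} is $\exp(-\lambda t^{2/|\gamma|})$, and the pointwise decay there loses part of the Gaussian weight.

\subsection{Background and Earlier Work}

\para{The Landau equation} The perturbative theory on the torus is due to Guo \cite{G02}, and specular reflection was treated in \cite{GHJO}. Carrapatoso and Mischler \cite{CM} constructed weak solutions for Maxwell boundary conditions; their theorem supplies the diffuse solution in \cite{OW}. For Coulomb interactions, Kim and Seo \cite{KS} proved well-posedness and exponential relaxation in a different functional setting.

\para{Boundary regularity} H\"older estimates for rough coefficients are due to \cite{GIMV} in the interior and to Silvestre \cite{Si} and Zhu \cite{Z24} at the boundary. The exponent $1/2$ comes from an explicit solution \cite{Gol,GJW}; see also \cite{HJV}. The work closest to our Section~\ref{sec:lin} is that of Zhu \cite{Z25}. He used barriers, one of them built from this solution, to obtain a priori $\Ck^{1/2}$ and Schauder estimates for zero in-flow. Kim and Weidner \cite{KW} proved the $\Ck^{1/2}$ estimate for weak solutions with general data by blow-up and a Liouville theorem. They point out that variable coefficients and nonzero data obstruct a proof by barriers. The proof in \cite{OW} quotes their estimates, adapts a second blow-up argument from Ros-Oton and Weidner \cite{RW}, and constructs lifts of the incoming data.

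\para{Borrowed ideas} From \cite{OW} we keep the fixed-point map, the tilted Gaussian and its combination with a local $L^\infty$ bound, the extension to negative times, and the Yudovich-type \cite{Yu} uniqueness argument. The multiplier $x\cdot v/\la$ is due to Deng and Duan \cite{DD}; Deng \cite{De} used it for the non-cutoff Boltzmann equation with wall reflection. The Neumann test function comes from \cite{EGKM}, and the splitting of the boundary flux from \cite{G10}. Deriving the regularity of the flux from outgoing estimates follows \cite{Z24,KW}. Our barrier imitates the elliptic barrier $d-d^{1+\theta}$. The projective invariance of free transport is classical, but we have not seen it used for boundary regularity.

\subsection{Strategy of the Proof}

\para{Existence} A single Gaussian supersolution is compatible with both boundary laws. It gives local solutions by one fixed-point argument, and it controls large velocities. A single energy inequality gives decay, dissipation, trace bounds and stability.

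\para{Regularity} At grazing points we compare the solution with one explicit supersolution (Lemma~\ref{lem:graz}). At all other points we use the distance to the wall as time. The equation keeps its form, and the wall becomes a time slice (Lemma~\ref{lem:clock}). An outgoing wall is a final time, so the interior Schauder estimate applies as it stands. An incoming wall is an initial time, and a barrier of degree two suffices. The $\Ck^{1/2}$ bound is obtained last, by integrating the derivative bounds along short paths.

\para{Results quoted} Besides textbook facts, we use the classical collision estimates (Proposition~\ref{prop:coll}), the trace theorem (Proposition~\ref{prop:trace}), the De Giorgi estimates (Proposition~\ref{prop:DG}), the interior Schauder estimate (Proposition~\ref{prop:sch}) and the explicit solution \eqref{eq:phi}. We use no result of \cite{OW}, no boundary estimate from \cite{KW,RW,Z25}, and not the existence theorem of \cite{CM}.

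\section{The Collision Operator}

Let $P$ be the $L^2_v$-orthogonal projection onto the span of $\mh$, $v_i\mh$ and $|v|^2\mh$, and let $h^\perp=h-Ph$. The next facts are in \cite[Lemmas 1 and 3--5]{G02} and \cite[Lemma 3.4]{DLSS}.

\begin{proposition}\label{prop:coll}
\begin{enumerate}
\item The matrix $\sigma$ is smooth and positive definite. As $|v|\to\infty$, its eigenvalue along $v$ is asymptotic to $2|v|^\gamma$, and its double eigenvalue on $v^\perp$ is asymptotic to $|v|^{\gamma+2}$.
\item The form $\ip{Lh}{k}$ is symmetric, $LP=0$, $|\ip{Lh}{k}|\le C|h|_V|k|_V$, and $\ip{Lh}{h}\ge c|h^\perp|_V^2$.
\item We have $|\ip{\Gamma(h_1,h_2)}{k}|\le C|h_1|_2|h_2|_V|k|_V$ and $\ip{\Gamma(h_1,h_2)}{\mh}=0$.
\end{enumerate}
\end{proposition}

Given $\psi$, let $G=\mu+\mh\psi$ and $\cA_\psi=\Gamma(\mh+\psi,\cdot)$. Direct differentiation gives
\begin{gather}
\cA_\psi=A:D_v^2+B\cdot\nabla_v+q,\qquad A=a_\gamma*G,\quad B=-Av,\quad q=\tfrac14v\cdot Av-\tfrac12\tr A-c_\gamma*G,\label{eq:A}\\
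Kh=\mh\bigl[(v\otimes v-I):a_\gamma*(\mh h)-c_\gamma*(\mh h)\bigr].\label{eq:K}
\end{gather}
Throughout, $A:D_v^2u$ means $\divv_v(A\nabla_vu)-(\divv_vA)\cdot\nabla_vu$. Equation \eqref{eq:main} reads $Yf=\cA_ff+Kf$, or equivalently $(Y-\cA_f)(\mh+f)=0$.

\begin{lemma}\label{lem:coef}
Let $\|\psi\|_\alpha\le\delta$, with $\delta$ small. Then $\frac12\sigma\le(1-C\delta)\sigma\le A\le(1+C\delta)\sigma\le\frac32\sigma$, and
\begin{gather}
|A|+|\nabla_vA|+|B|+|q|\le C\la^5,\qquad|c_\gamma*G|\le C\la^\gamma,\qquad|Kh|\le C\|h\|_\alpha\la^5\mh,\label{eq:coef}\\
\ip{\cA_\psi h}{h}\le C\|h\|^2-c\|h\|_V^2 .\label{eq:garding}
\end{gather}
\end{lemma}

\begin{proof}
Since $a_\gamma\ge0$, the matrix $A-\sigma$ lies between $\pm\delta\,a_\gamma*\mh$. The matrix $a_\gamma*\mh$ is a multiple of $\sigma(v/\sqrt2)$, which is comparable to $\sigma(v)$ by Proposition~\ref{prop:coll}(i). The bounds \eqref{eq:coef} follow from $\int|v-w|^se^{-|w|^2/4}dw\le C_s\la^s$ for $s>-3$; when $\gamma=-3$, use $c_\gamma*G=-8\pi G$. For \eqref{eq:garding}, write $\cA_\psi h=-Lh-\Gamma(h,\mh)+\Gamma(\psi,h)$ and apply Proposition~\ref{prop:coll}(ii)--(iii).
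\end{proof}

\begin{lemma}[Gaussian supersolution]\label{lem:M}
There are $\delta,R_0>0$ and a function $\sM(x,v)$, of class $C^1$ in $x$ and smooth in $v$, such that $\omega\le\sM\le C\omega$ and $P_-\tau_+\sM\le\tau_-\sM$. Moreover, whenever $\|\psi\|_\alpha\le\delta$,
\begin{equation}\label{eq:M}
(Y-\cA_\psi)\sM\ge\sM\quad\text{for }|v|\ge R_0,\qquad (Y-\cA_\psi)\sM\ge-C\sM\quad\text{for all }v .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathsf m=1+\sup_\Omega|x|+x\cdot v/\la$, so that $1\le\mathsf m\le C$. Put
\[
\sM=\mathsf m\,\omega+M\chi_R\,\mh\bigl(2-\bar n\cdot v/\la\bigr).
\]
On $\Sigma_+$ the last bracket is smaller than $2$. Hence $\sqrt{2\pi}\,\fj_\sM\le C_1+(2-c_1)M$, with $C_1,c_1>0$ independent of $M$ and $R$. Take $M=C_1/c_1$, so that $P_-\tau_+\sM\le2M\mh$. Then take $R$ so large that $\omega\ge2M\mh$ for $|v|\ge R$. On $\Sigma_-$ the bracket exceeds $2$, so $\sM\ge2M\mh$ there.

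For $|v|>2R$ we have $\sM=\mathsf m\omega$ and $Y\sM=\omega|v|^2/\la$. With $\zeta=\alpha+\frac14<\frac12$,
\[
\omega^{-1}\cA_\psi(\mathsf m\omega)=\mathsf m\bigl(4\zeta^2v\cdot Av-2\zeta\tr A-c_\gamma*G\bigr)+A:D_v^2\mathsf m-4\zeta Av\cdot\nabla_v\mathsf m .
\]
By Proposition~\ref{prop:coll}(i), the bracket is $(4\zeta(2\zeta-1)+O(\delta)+o(1))|v|^{\gamma+2}$. Since $|D_v^k\mathsf m|\le C\la^{-k}$, the other terms are $O(|v|^{\gamma+1})$; for the last one use the Cauchy--Schwarz inequality for $A$. So $\cA_\psi\sM\le0$ for small $\delta$ and large $|v|$. On bounded velocity sets all terms are bounded. This proves \eqref{eq:M}.
\end{proof}

From now on $\delta$ denotes a constant for which both lemmas hold. We decrease it once more in Section~\ref{sec:cont}.

\section{Kinetic Traces, Comparison and De Giorgi Estimates}\label{sec:trace}

The trace theorem is Mischler's \cite{Mi}, in the form given in \cite[Theorem 2.8]{CM}; see also \cite[Section 4]{Si}.

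\begin{proposition}\label{prop:trace}
Suppose that $u\in L^2((0,T)\times\Omega;H^1(B_R))$ and $Yu\in L^2((0,T)\times\Omega;H^{-1}(B_R))$ for all $R$. Then $u\in C([0,T];L^2_{\mathrm{loc}})$, and there is a unique $\tau u$, with $(n\cdot v)\tau u\in L^2_{\mathrm{loc}}$, such that
\begin{equation}\label{eq:green}
\Bigl[\iint\beta(u)\varphi\Bigr]_s^t+\int_s^t\!\!\int_\Sigma\beta(\tau u)\varphi\,n\cdot v=\int_s^t\!\!\iint\beta(u)Y\varphi+\int_s^t\ip{Yu}{\beta'(u)\varphi}.
\end{equation}
Here $\varphi$ is $C^1$ up to the boundary with bounded velocity support, and $\beta\in C^2$ has $\beta'$ and $\beta''$ bounded. If $u(0)$ and $\tau_-u$ are square integrable on bounded velocity sets, every $\beta$ with $\beta''\in L^\infty$ is allowed.
\end{proposition}

Taking a $\beta$ that vanishes exactly on $(-\infty,0]$ shows that if $u\le0$ near a boundary point, then $\tau u\le0$ there. Thus pointwise bounds by $C^1$ functions pass to the trace, and the trace of a continuous function is its restriction. If $|u|\le C\omega$, then also $u\in C([0,T];L^2)$.

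For $h\in V$ we have $\chi_Rh\to h$ in $V$, so velocity cutoffs can be removed. Suppose that $|h|\le C\omega$, $h\in L^2(0,T;V)$ and $Yh\in L^2(0,T;V')$. Let $w(x,v)$ be $C^1$, with $|w|+|\nabla_vw|\le C$ and $|Yw|\le C\la$. Multiplication by $w$ is bounded on $V$, and \eqref{eq:green} gives
\begin{equation}\label{eq:mult}
\ddt\iint wh^2+\int_\Sigma w(\tau h)^2\,n\cdot v=\iint h^2Yw+2\ip{Yh}{wh}.
\end{equation}

In local statements we write $\cL=Y-A:D_v^2-B\cdot\nabla_v$, where $A$ is uniformly elliptic and $A,\nabla_vA,B$ are bounded. A weak solution of $\cL u=S$ is a distributional solution with $u,\nabla_vu,S\in L^2$ locally, up to the spatial boundary.

\begin{lemma}[Comparison]\label{lem:comp}
\begin{enumerate}
\item Let $\|\psi\|_\alpha\le\delta$, and let $u\in L^2(0,T;V\cap L^2)$ solve $(Y-\cA_\psi-\lambda)u=S\in L^2$, with square integrable initial and incoming values. If these values are nonpositive and $S\le0$ on $\{u>0\}$, then $u\le0$.
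\item Let $O\subset\R^7$ be bounded and open. Let $\cL u\le0$ in $O\cap\{t_1<t<t_2,\ x\in D\}$, where $D$ is a half-space or $\R^3$. If $u\le0$ at $t=t_1$, on the incoming boundary, and near $\partial O$, then $u\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), use \eqref{eq:green} with $\beta(s)=s_+^2$ and $\varphi=\chi_R$, discard the outgoing term, and let $R\to\infty$. Since $\cA_\psi$ is local, $\ip{\cA_\psi u}{u_+}=\ip{\cA_\psi u_+}{u_+}\le C\|u_+\|^2$ by \eqref{eq:garding}. Gr\"onwall's lemma gives $u_+=0$. For (ii), take $\varphi=1$ on the support of $u_+$, and use ellipticity in place of \eqref{eq:garding}.
\end{proof}

\begin{proposition}[{\cite[Theorems 1.1 and 1.2]{Si}}]\label{prop:DG}
Let $r\le1$, and let $u$ be a bounded weak solution of $\cL u=S\in L^\infty$ in $H_r$. The constants $C$ below depend only on the ellipticity constants and on the bounds for $\nabla_vA$ and $B$.
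\begin{enumerate}
\item Let $H_r=Q_r(z_0)\cap\{t>0,\ x\in\Omega\}$. If $|u|\le k$ on the initial and incoming parts of $Q_r(z_0)$, then
\[
\|u\|_{L^\infty(H_{r/2})}\le k+C\bigl(r^{-7}\|u\|_{L^2(H_r)}+r^2\|S\|_{L^\infty}\bigr).
\]
\item Let $H_r=Q_r(z_0)\cap\{x\in D\}$, where $D$ is a half-space or $\R^3$. There is $\varsigma_0>0$, depending only on the ellipticity constants, such that for $0<\varsigma\le\varsigma_0$,
\[
r^\varsigma[u]_{\Ck^\varsigma(H_{r/2})}\le C_\varsigma\bigl(\|u\|_{L^\infty}+[\tau_-u]_{\Ck^\varsigma}+\|S\|_{L^\infty}\bigr).
\]
\end{enumerate}
\end{proposition}

Part (i) is the first cited theorem, rescaled and applied to the subsolutions $(\pm u-k)_+$ extended by zero to $t<0$. The second theorem is stated for $\varsigma=\varsigma_0$. Smaller exponents follow from its proof, or by interpolation with the maximum principle.

\section{Global Existence of Weak Solutions}\label{sec:exist}

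\subsection{Local Existence}

\begin{proposition}\label{prop:local}
There are $\varepsilon_0,C_0>0$ with the following property. Suppose that $\varepsilon=\|f_0\|_\alpha+\sup_{t\le1}\|g\|_\alpha\le\varepsilon_0$ and that the prescribed densities are nonnegative. Then, for either boundary law, there is a weak solution on $[0,1]$ with $\|f\|_\alpha\le C_0\varepsilon\le\delta$ and $\mu+\mh f\ge0$.
\end{proposition}

\begin{proof}
\step{The linear problem} For $|\psi|\le\delta\omega$ and square integrable $g'$, consider
\begin{equation}\label{eq:lin}
Yf=\cA_\psi f+K\psi,\qquad f(0)=f_0,\qquad\tau_-f=g' .
\end{equation}
We use Lions' lemma \cite[Chapter III]{Li}. Let $\mathcal T$ be a normed space continuously embedded in a Hilbert space $\mathcal H$. Let $E$ be bilinear on $\mathcal H\times\mathcal T$, continuous in its first argument, and coercive on $\mathcal T$. The lemma says that each continuous linear form on $\mathcal T$ equals $E(u,\cdot)$ for some $u\in\mathcal H$.

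Take $\mathcal H=L^2(0,1;V\cap L^2)$. Let $\mathcal T$ consist of the $C^1$ functions with bounded velocity support that vanish at $t=1$ and on $\Sigma_+$, with squared norm $\|\varphi\|_{\mathcal H}^2+\|\varphi(0)\|^2+\int_0^1\|\varphi\|_\Sigma^2$. For large $\lambda$, the form
\[
E(u,\varphi)=\int_0^1\bigl[(u,\lambda\varphi-Y\varphi)_{L^2}-\ip{\cA_\psi u}{\varphi}\bigr]dt
\]
is coercive by \eqref{eq:garding}. This yields a solution $f=e^{\lambda t}u\in\mathcal H$ of the weak form of \eqref{eq:lin}, and \eqref{eq:green} identifies its initial and incoming values. It is unique by Lemma~\ref{lem:comp}(i).

\step{An invariant set} Put $\bar f=\varepsilon e^{C_1t}\sM$. By \eqref{eq:coef} and \eqref{eq:M}, we can fix $C_1$ so that $(Y-\cA_\psi)\bar f\ge|K\psi|$ whenever $|\psi|\le\bar f\le\delta\omega$. Choose $\varepsilon_0$ so that $\bar f\le\delta\omega$ on $[0,1]$. Let $\mathscr B$ be the set of pairs $(\psi,g')$ with $|\psi|\le\bar f$ in the bulk and $|g'|\le\bar f$ on $\Sigma_-$. For such a pair, Lemma~\ref{lem:comp}(i) applied to $\pm f-\bar f$ gives $|f|\le\bar f$. Hence $|P_-\tau_+f|\le\bar f$ by Lemma~\ref{lem:M}. Map $(\psi,g')$ to $(f,g)$ for in-flow, and to $(f,P_-\tau_+f)$ for diffuse reflection. This map preserves $\mathscr B$.

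\step{The fixed point} Give $\mathscr B$ the strong $L^2$ topology in $\psi$ and the weak $L^2$ topology in $g'$. The image is relatively compact, because the solutions are dominated by $C\omega$ and are equicontinuous in the interior by Proposition~\ref{prop:DG}(ii).

Let $(\psi_k,g_k')\to(\psi,g')$. By \eqref{eq:mult} and \eqref{eq:garding}, the solutions $f_k$ are bounded in $\mathcal H$. The coefficients in \eqref{eq:A} and their divergence-form counterparts are locally bounded and converge in $L^2_{\mathrm{loc}}$, as does $K\psi_k$. We may therefore pass to weak limits of $f_k$ and $\tau f_k$ in the linear Green identity. Every limit solves \eqref{eq:lin}, so uniqueness and compactness show that the map is continuous. The Schauder--Tychonoff theorem gives a fixed point, which is a weak solution.

The incoming density is nonnegative. In the diffuse case this is because it equals $\mu(1+\sqrt{2\pi}\,\fj_f)$ and $\fj_f$ is small. Lemma~\ref{lem:comp}(i), applied to $-(\mh+f)$, gives $\mu+\mh f\ge0$.
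\end{proof}

\subsection{The Energy Inequality}

Let $Z(h)^2=\|h\|^2+\|h\|_V^2+\|\tau h\|_\Sigma^2$.

\begin{proposition}\label{prop:energy}
Let $h\in L^2(0,T;V)$ satisfy $\sup_t\|h\|_\alpha<\infty$ and $Yh+Lh=S\in L^2(0,T;V')$. Assume one of the following.
\begin{enumerate}
\item $\tau_-h=g$.
\item The function $h$ satisfies \eqref{eq:diffuse}, $\ip{S}{\mh}=0$ for almost every $(t,x)$, and $\iint\mh h(0)=0$.
\end{enumerate}
Then there is an absolutely continuous function $\mathcal E$, with $\frac12\|h\|^2\le\mathcal E\le2\|h\|^2$, such that
\begin{equation}\label{eq:energy}
\mathcal E'+cZ(h)^2\le C\bigl(\|g\|_\Sigma^2+\|S\|_{V'}^2\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Write $Ph=(\fa+\fb\cdot v+\fc(|v|^2-3))\mh$, and $\tau h=J\mh+\mathsf r$ on $\Sigma$. Here $J=0$ in case (i) and $J=\sqrt{2\pi}\,\fj_h$ in case (ii). In case (ii), $\mathsf r$ vanishes on $\Sigma_-$ and is orthogonal to $\mh$ on $\Sigma_+$. Put $D^2=\|h^\perp\|_V^2+\|\mathsf r\|_\Sigma^2$, $s=\|S\|_{V'}$ and $Z=Z(h)$. Then
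\begin{equation}\label{eq:Z}
D\le CZ,\qquad Z^2\le C\bigl(\|Ph\|^2+\|h^\perp\|^2+\|J\|^2_{L^2(\partial\Omega)}+D^2\bigr).
\end{equation}
Identity \eqref{eq:mult} with $w=1$ gives
\begin{equation}\label{eq:E1}
\ddt\|h\|^2+cD^2\le2\|g\|_\Sigma^2+2sZ .
\end{equation}

\step{A transport multiplier} Let $\vartheta=x\cdot v\,\varpi(v)$, where $\varpi$ is smooth and radial and $\varpi=\la^{-1}$ for $|v|\ge1$. Then $Y\vartheta=|v|^2\varpi$. In case (i), take $\varpi=\la^{-1}$ everywhere. In case (ii), choose $\varpi$ inside $B_1$ so that
\[
\int|v|^2\varpi\mu=0,\qquad\int|v|^4\varpi\mu=3,\qquad\int|v|^6\varpi\mu=68 .
\]
This is possible because the three powers are linearly independent.

Apply \eqref{eq:mult} with $w=-\vartheta$. The boundary term containing $J^2$ vanishes, since $J=0$ or $\int\vartheta\mu\,n\cdot v\,dv=0$. The other boundary terms and $\ip{Lh}{\vartheta h}$ are $O(DZ)$. Also $|v|^2\varpi\ge\frac12$ for $|v|\ge1$, while $\|h^\perp\|_V$ controls $h^\perp$ on $B_1$ and its integrals against Gaussians. Therefore
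\begin{equation}\label{eq:E2}
-\ddt\iint\vartheta h^2+\iint|v|^2\varpi(Ph)^2+\tfrac12\|h^\perp\|^2\le C(D+s)Z .
\end{equation}
The second term is at least $c\|Ph\|^2$ in case (i). In case (ii) it equals $\int_\Omega(|\fb|^2+6\fa\fc+50\fc^2)$.

\step{Density and flux in case (ii)} The diffuse law makes the net mass flux vanish. Testing with $\varphi(x)\mh$ thus gives
\begin{equation}\label{eq:mass}
\ddt\int_\Omega\varphi\,\fa=\int_\Omega\nabla\varphi\cdot\fb\qquad\text{for }\varphi\in C^1(\overline\Omega).
\end{equation}
In particular $\int_\Omega\fa=0$ at all times. Let $\Phi$ be the gradient field with $\divv\Phi=\fa$ and $\Phi\cdot n=0$. Elliptic regularity gives $\|\Phi\|_{H^1}\le C\|\fa\|$. By \eqref{eq:mass}, $-\partial_t\Phi$ is the orthogonal projection of $\fb$ onto gradients, so $\|\partial_t\Phi\|\le\|\fb\|$.

Test the equation with $\Phi\cdot v\,\mh$, which is admissible by density. We have $\int v_iv_k\mh Ph\,dv=(\fa+2\fc)\delta_{ik}$, and $J$ does not contribute because $\Phi\cdot n=0$. Hence
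\begin{equation}\label{eq:E3}
-\ddt\int_\Omega\Phi\cdot\fb+\|\fa\|^2\le\|\fb\|^2+2\|\fa\|\|\fc\|+C(D+s)Z .
\end{equation}
Next take $w=\chi\,\bar n\cdot v$ in \eqref{eq:mult}. The boundary integrand is nonnegative, and equals $\chi(n\cdot v)^2\mu J^2$ on $\Sigma_-$. So
\begin{equation}\label{eq:E4}
\ddt\iint\chi\,\bar n\cdot v\,h^2+c\|J\|^2_{L^2(\partial\Omega)}\le C\bigl(\|Ph\|^2+D^2+sZ\bigr).
\end{equation}

\step{Conclusion} In case (i), keep \eqref{eq:E2} alone. In case (ii), add to it one half of \eqref{eq:E3} and a small multiple of \eqref{eq:E4}. The form $\frac12\|\fa\|^2+\frac12\|\fb\|^2-7\|\fa\|\|\fc\|+50\|\fc\|^2$ that appears is positive definite. By \eqref{eq:Z}, in both cases we obtain a functional $\mathcal I$ with
\[
|\mathcal I|\le C\|h\|^2,\qquad\mathcal I'+cZ^2\le C(D^2+s^2).
\]
Take $\mathcal E=\|h\|^2+\eta\mathcal I$ with $\eta$ small, and use \eqref{eq:E1}.
\end{proof}

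\subsection{The Gaussian Bound}

\begin{proposition}\label{prop:gauss}
Let $f$ be a weak solution on $[0,T]$ with $\|f\|_\alpha\le\delta$, and let $0\le\lambda\le\frac12$. Then, with suprema over $[0,T]$ and $C$ independent of $T$,
\[
\sup e^{\lambda t}\|f\|_\alpha\le C\bigl(\|f_0\|_\alpha+\sup e^{\lambda t}\|g\|_\alpha+\sup e^{\lambda t}\|f\|\bigr).
\]
\end{proposition}

\begin{proof}
The function $u=e^{\lambda t}f$ solves $(Y-\cA_f-\lambda)u=Ku$. Put
\[
X=\sup\|u\|_\alpha,\qquad X_2=\sup\|u\|,\qquad X_0=\|f_0\|_\alpha,\qquad X_-=\sup\|\tau_-u\|_\alpha .
\]
For $|v|\ge R\ge R_0$ we have $(Y-\cA_f-\lambda)\sM\ge\frac12\sM$. By \eqref{eq:coef}, also $|Ku|\le\epsilon_RX\sM$ there, with $\epsilon_R\to0$ as $R\to\infty$. Let
\[
k=X_0+X_-+2\epsilon_RX+e^{\alpha R^2}\sup_{|v|\le R}|u| .
\]
The functions $\pm u-k\sM$ can be positive only where $|v|>R$, and they are subsolutions there. Lemma~\ref{lem:comp}(i) gives $X\le Ck$. Fixing $R$ large, we get $X\le C(X_0+X_-+\sup_{|v|\le R}|u|)$.

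On bounded velocity sets, $\cL u=(q+\lambda)u+Ku=O(X)$. Proposition~\ref{prop:DG}(i) therefore gives
\[
\sup_{|v|\le R}|u|\le X_0+X_-+C(r^{-6}X_2+r^2X).
\]
For small $r$ we conclude that $X\le C(X_0+X_-+X_2)$. This settles in-flow.

For diffuse reflection, $X_-\le C\sup|\fj_u|$. The velocities with $n\cdot v<\eta$ or $|v|>1/\eta$ contribute at most $C\eta X$ to $\fj_u$. Around the remaining outgoing points, cylinders of radius $r\le r(\eta)$ contain no incoming point. Proposition~\ref{prop:DG}(i) then gives
\[
X_-\le C\eta X+CX_0+C_\eta(r^{-6}X_2+r^2X).
\]
Choose $\eta$ and then $r$ small enough to absorb $X$.
\end{proof}

\subsection{Global Continuation}\label{sec:cont}

\begin{proposition}\label{prop:global}
For small $\varepsilon_*$, and under the hypotheses of either theorem, there is a global weak solution with $\mu+\mh f\ge0$ and $\sup_t\|f\|_\alpha\le\delta$. It satisfies \eqref{eq:T2}, \eqref{eq:T3} and \eqref{eq:T5}.
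\end{proposition}

\begin{proof}
Let $f$ be a weak solution on $[0,T]$ with $\|f\|_\alpha\le\delta$. Apply Proposition~\ref{prop:energy} with $S=\Gamma(f,f)$, for which $\|S\|_{V'}\le C\delta\|f\|_V$. For small $\delta$ and some $\lambda_*\in(0,\frac12]$, we find
\[
\mathcal E'+4\lambda_*\mathcal E+cZ(f)^2\le C\|g\|_\Sigma^2 .
\]
This gives \eqref{eq:T2} and \eqref{eq:T3}. It also gives $e^{\lambda_*t}\|f(t)\|\le C(\|f_0\|_\alpha+\sup_{s\le t}e^{\lambda_*s}\|g(s)\|_\alpha)$. Proposition~\ref{prop:gauss} now yields \eqref{eq:T5}. In particular, $\|f(T)\|_\alpha+\sup\|g\|_\alpha\le C\varepsilon_*$ with $C$ independent of $T$. If $C\varepsilon_*\le\varepsilon_0$, Proposition~\ref{prop:local} extends $f$ to $[0,T+1]$, still with $\|f\|_\alpha\le\delta$. Induction finishes the proof.
\end{proof}

\section{Boundary Estimates for Linear Kinetic Equations}\label{sec:lin}

In this section the spatial domain is $\{x_3>0\}$, so the incoming velocities are those with $v_3>0$. Fix $\theta\in(0,\frac14]$ and $\Lambda\ge2$, and put $\kappa=\frac13(2+\frac\theta2)$. We write $X\preceq X'$ if $X\le C\Lambda^mX'$. Here, and in the whole section, $c$, $C$ and $m$ depend only on $\theta$.

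\begin{assumption}\label{as:lin}
The point $z_0$ has $x_{0,3}\ge0$ and $|v_0|\le\Lambda$. On $U=\{|z-z_0|<1/\Lambda,\ x_3>0\}$,
\begin{equation}\label{eq:H}
A\ge\Lambda^{-1}I,\qquad\|A\|_{C^\theta}+\|B\|_{C^\theta}+\|\nabla_vA\|_{L^\infty}\le\Lambda .
\end{equation}
The function $u$ is a weak solution of $\cL u=S$ in $U$, and $\|u\|_{C^\theta}+\|S\|_{C^\theta}\le1$.
\end{assumption}

We shall sometimes assume that the incoming values $g(t,x',v)$ of $u$ satisfy
\begin{equation}\label{eq:G}
|\nabla_vg|+|D_v^2g|\le1,\qquad|g(t,x',v)-g(t_1,x_1',v)|\le(|t-t_1|+|x'-x_1'|)^{2/3}.
\end{equation}
Set $\hat\rho=\min\{1,\ x_{0,3}^{1/3}+|v_{0,3}|\}$.

\begin{theorem}\label{thm:lin}
Let Assumption~\ref{as:lin} hold.
\begin{enumerate}
\item Suppose that $x_{0,3}=0$ and $v_{0,3}<0$. Let $z_1=(t_1,x_1,v_0)\in\overline U$ have $x_{1,3}=0$, and let $\Delta=|t_1-t_0|+|x_1-x_0|$. Then $|u(z_1)-u(z_0)|\preceq\hat\rho^{\,\theta/2-2}\Delta^\kappa$.
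\item If $x_{0,3}>0$ and \eqref{eq:G} holds, then $|\nabla_vu(z_0)|\preceq\hat\rho^{-1/2}$ and $|D_v^2u(z_0)|\preceq\hat\rho^{-3/2}$.
\end{enumerate}
\end{theorem}

\subsection{The Interior Estimate}

\begin{proposition}[{\cite[Theorem 3.9]{IM}}]\label{prop:sch}
Let \eqref{eq:H} hold in $Q_1$, and let $u$ be a bounded weak solution of $\cL u=S\in C^\theta$ there. Then $u$, $\nabla_vu$, $D_v^2u$ and $Yu$ are continuous, and
\[
|\nabla_vu(0)|+|D_v^2u(0)|+\sup_{0<|x|<1}\frac{|u(0,x,0)-u(0)|}{|x|^\kappa}\preceq\|u\|_{L^\infty}+\|S\|_{C^\theta}.
\]
\end{proposition}

This is the kinetic $C^{2+\theta/2}$ estimate. It controls the last term on the left because polynomials of kinetic degree two do not involve $x$. The dependence on $\Lambda$ is polynomial: the substitution $(x,v)\mapsto(A(0)^{-1/2}x,A(0)^{-1/2}v)$, followed by a dilation of ratio $c\Lambda^{-m}$, makes all coefficient bounds absolute.

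The cited estimate is a priori, and it passes to weak solutions in the usual way. Multiply $u$ by a cutoff, mollify $A$, $B$ and $S$, and solve the resulting Cauchy problems with the commutator term unchanged. Where the cutoff equals one, the approximations are smooth by H\"ormander's theorem and uniformly bounded by Proposition~\ref{prop:DG}(i). They converge to $u$ by the energy estimate.

\subsection{A Barrier at Grazing Points}

A function has \emph{degree} $\lambda$ if the dilation of ratio $r$ multiplies it by $r^\lambda$. For scalars $x>0$ and $v$, and with $\mathrm U$ Tricomi's function, let
\begin{equation}\label{eq:phi}
\phi(x,v)=\begin{cases}x^{1/6}\,\mathrm U\bigl(-\frac16,\frac23,-\frac{v^3}{9x}\bigr),&v\le0,\\[2pt]
\frac16\,x^{1/6}e^{-v^3/(9x)}\,\mathrm U\bigl(\frac56,\frac23,\frac{v^3}{9x}\bigr),&v\ge0 .\end{cases}
\end{equation}
This is a smooth positive solution of $\cL_0\phi:=v\phi_x-\phi_{vv}=0$, of degree $\frac12$; see \cite{Gol,GJW} and \cite[Section 1.2]{KW}. Put $\varrho=(x^2+v^6)^{1/6}$.

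\begin{lemma}\label{lem:h}
For $\lambda\in(0,1)\setminus\{\frac12\}$ there is $M_\lambda>0$ such that
\[
h_\lambda=\varrho^\lambda+\sgn(1-2\lambda)M_\lambda\phi^{2\lambda}\qquad\text{satisfies}\qquad\cL_0h_\lambda\ge c_\lambda\varrho^{\lambda-2},\quad c_\lambda>0 .
\]
Both $\phi$ and $h_\lambda$ are smooth on $\{x\ge0\}\setminus\{(0,0)\}$.
\end{lemma}

\begin{proof}
For $a>0$, the Laplace integral for $\mathrm U$ shows that $\xi^a\mathrm U(a,b,\xi)$ is a smooth positive function of $1/\xi\in[0,\infty)$. Also $\mathrm U(-\frac16,\frac23,\xi)=\xi^{1/3}\mathrm U(\frac16,\frac43,\xi)$. Hence $\phi$ is smooth and positive up to $\{x=0,\ v<0\}$. Near $\{x=0,\ v>0\}$, it is $xe^{-v^3/(9x)}$ times a smooth positive function. So every positive power of $\phi$ is smooth away from the origin.

We claim that $\phi_v<0$ for $x>0$. The profile $\Phi=\phi(1,\cdot)$ satisfies
\[
(e^{v^3/9}\Phi')'=\tfrac v6\,e^{v^3/9}\Phi .
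\]
The function $e^{v^3/9}\Phi'$ tends to $0$ at $-\infty$, decreases for $v<0$, and increases for $v>0$. If it reached $0$ at some $v>0$, then $\Phi$ would increase from there on. This is impossible since $\Phi>0$ and $\Phi(+\infty)=0$.

Now
\[
\cL_0h_\lambda=\cL_0\varrho^\lambda+2\lambda|1-2\lambda|M_\lambda\,\phi^{2\lambda-2}\phi_v^2 .
\]
Consider the compact arc $\{\varrho=1,\ x\ge0\}$. The first term equals $\lambda(1-\lambda)>0$ at both endpoints, and the second is positive between them. For large $M_\lambda$ the sum is therefore positive on the arc. Homogeneity gives the claim.
\end{proof}

\begin{lemma}[Grazing estimate]\label{lem:graz}
Let Assumption~\ref{as:lin} and \eqref{eq:G} hold. Suppose that $x_{*,3}=v_{*,3}=0$ and $|z_*-z_0|\le1/(2\Lambda)$. Then $|u(z)-u(z_*)|\preceq\dk(z,z_*)^{1/2}$ for all $z\in U$.
\end{lemma}

\begin{proof}
\step{Normalization} Let $N=(t^6+|x|^4+|v|^{12})^{1/12}$. We regard $\phi$, $h_\lambda$ and $\varrho$ as functions of $(x_3,v_3)$, so that $\varrho\le2N$. Let $\eta>0$ be a small constant depending only on $\theta$, to be fixed below.

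Move $z_*$ to the origin by a Galilean translation, which preserves the half-space because $v_{*,3}=0$. Make $A(0)=I$ by a linear map preserving the half-space, and dilate by a ratio $c\Lambda^{-m}$. We may then assume that the equation holds in $\{N<1,\ x_3>0\}$, with
\[
|A-I|\le\eta N^\theta,\qquad|B|\le\eta,\qquad|u|+|S|\le1,\qquad|g-u(0)|\preceq N .
\]
Points of $U$ outside this region satisfy $1\preceq\dk(z,z_*)$, so the estimate is trivial for them.

\step{The barrier} Put $\nu=\frac12+\theta$ and
\begin{equation}\label{eq:W}
\cW=M\phi+M'h_\nu+N^{\nu-1/4}h_{1/4}+N^\nu .
\end{equation}
By homogeneity, $k\le2$ velocity derivatives of $\phi$, $h_\lambda$ and $N^\lambda$ are $O(\varrho^{1/2-k})$, $O(\varrho^{\lambda-k})$ and $O(N^{\lambda-k})$. Also $YN^\lambda=O(N^{\lambda-2})$. For small $\eta$, Lemma~\ref{lem:h} thus gives $\cL h_\lambda\ge c\varrho^{\lambda-2}$ for $\lambda=\frac14$ and $\lambda=\nu$. Moreover,
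\[
\cL\phi=(1-A_{33})\phi_{vv}-B_3\phi_v\ge-C\eta N^\theta\varrho^{-3/2},\qquad\cL N^\nu\ge-C\varrho^{\nu-2}.
\]
The product rule gives
\[
\cL\bigl(N^{\nu-1/4}h_{1/4}\bigr)\ge N^{\nu-1/4}\varrho^{-7/4}\Bigl(c-C\frac\varrho N\Bigr)\ge c'N^\theta\varrho^{-3/2}-C\varrho^{\nu-2}.
\]
For the last step, distinguish two cases. If $\varrho/N$ is small, the bracket is at least $c/2$, and we use $N^{1/4}\varrho^{-1/4}\ge c$. Otherwise $N$ and $\varrho$ are comparable, and every term is $O(\varrho^{\nu-2})$. Adding up,
\[
\cL\cW\ge(cM'-C)\varrho^{\nu-2}+(c'-CM\eta)N^\theta\varrho^{-3/2}.
\]

We choose the constants in order. First take $M'$ with $cM'-C\ge1$. Next take $M$ with $M\phi+M'h_\nu\ge0$. This is possible because the negative part of $h_\nu$ is at most $M_\nu\phi^{1+2\theta}\le C\phi$. Finally take $\eta\le c'/(CM)$. Since $h_{1/4}\ge0$, we obtain
\[
\cL\cW\ge c,\qquad N^\nu\le\cW\le CN^{1/2}\qquad\text{in }\{N<1,\ x_3>0\}.
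\]

\step{Comparison} The function $\cW$ is continuous. Both $\nabla_v\cW$ and $\cL\cW$ are $O(\varrho^{-7/4})$, hence in $L^2$, since $\varrho^{-s}$ is locally integrable for $s<4$. For a suitable $C_1\preceq1$, the functions $\pm(u-u(0))-C_1\cW$ are subsolutions. They are nonpositive on the incoming boundary and for $N\ge\frac12$. Lemma~\ref{lem:comp}(ii) gives $|u-u(0)|\le C_1\cW\preceq N^{1/2}$.
\end{proof}

\subsection{The Distance to the Wall as Time}

Suppose that $\hat\rho>0$. Put $W=v_{0,3}$ and $r=\hat\rho/(8\Lambda)$. Set $\epsilon=r/W$ if $|W|\ge\hat\rho/2$, and $\epsilon=0$ otherwise. Then $|\epsilon|\le\frac18$. For $(s,y,w)\in Q_1$, define $\Theta(s,y,w)=(t,x,v)$ by
\begin{equation}\label{eq:Theta}
t=t_0+r^2(s-\epsilon y_3),\qquad x=x_0+(t-t_0)v_0+r^3y,\qquad v=v_0+\frac{rw}{1-\epsilon w_3}.
\end{equation}
For $\epsilon=0$ this is the usual translation and dilation. Always $\Theta(Q_1)\subset\{|z-z_0|<1/\Lambda\}$, and $\Theta$ has Lipschitz constant $\preceq r$.

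\begin{lemma}\label{lem:clock}
The function $\hat u=u\circ\Theta$ solves an equation
\[
\hat\cL\hat u:=\bigl(\partial_s+w\cdot\nabla_y-\hat A:D_w^2-\hat B\cdot\nabla_w\bigr)\hat u=\hat S .
\]
Its coefficients satisfy \eqref{eq:H} with $C\Lambda^m$ in place of $\Lambda$, and $\|\hat S\|_{C^\theta}\preceq r^2$. If $\epsilon=0$, then $\Theta(Q_1)\subset\{x_3>0\}$. If $\epsilon\ne0$, then
\begin{equation}\label{eq:clock}
x_3=x_{0,3}+r^2Ws .
\end{equation}
\end{lemma}

\begin{proof}
Apply $\partial_s+w\cdot\nabla_y$ to \eqref{eq:Theta}. It sends $t$ to $r^2(1-\epsilon w_3)$, sends $x$ to $r^2(1-\epsilon w_3)v$, and annihilates $v$. Thus
\[
\partial_s+w\cdot\nabla_y=r^2(1-\epsilon w_3)\,Y .
\]
With $\xi=(v-v_0)/r$ we have $w=\xi/(1+\epsilon\xi_3)$. This is a smooth change of the velocity variable alone, and all its derivatives, like those of its inverse, have absolute bounds. With $\mathsf J=\partial w/\partial\xi$, the chain rule gives
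\[
\hat A=(1-\epsilon w_3)\mathsf JA\mathsf J^{\mathsf T},\qquad\hat B=(1-\epsilon w_3)\bigl(r\mathsf JB+A:D_\xi^2w\bigr),\qquad\hat S=r^2(1-\epsilon w_3)S .
\]
The stated bounds follow. If $\epsilon=0$, then $|W|<\hat\rho/2$ and $x_{0,3}\ge\hat\rho^3/8>r^2|W|+r^3$. If $\epsilon=r/W$, the terms in $y_3$ cancel in $x_3$, which gives \eqref{eq:clock}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
\step{Part (i)} Here $\epsilon\ne0$ and $W<0$. By \eqref{eq:clock}, the half-space is $\{s<0\}$, so $\hat u$ solves its equation in the whole backward cylinder $Q_1$. Its oscillation there is $\preceq r^\theta$. We have $z_1=\Theta(0,y,0)$ with $y=r^{-3}(x_1-x_0-(t_1-t_0)v_0)$, and $|y|\le\Lambda\Delta r^{-3}$.

If $\Lambda\Delta<r^3$, Proposition~\ref{prop:sch} applied to $\hat u-u(z_0)$ gives $|u(z_1)-u(z_0)|\preceq r^{\theta-3\kappa}\Delta^\kappa$. Otherwise the same bound follows from $|u(z_1)-u(z_0)|\preceq\Delta^{\theta/3}$ and $r^3\le\Lambda\Delta$. Finally, $\theta-3\kappa=\frac\theta2-2$.

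\step{Part (ii): the oscillation} We claim that the oscillation of $u$ on $\Theta(Q_1)\cap\{x_3>0\}$ is $\preceq r^{1/2}$. If $\hat\rho\ge1/(2\Lambda)$, this holds because $1\preceq r$. Otherwise apply Lemma~\ref{lem:graz} at $z_*=(t_0,(x_0',0),(v_0',0))$, noting that $\dk(\cdot,z_*)\le C\hat\rho$ on $\Theta(Q_1)$.

It now suffices to prove
\begin{equation}\label{eq:goal}
|\nabla_w\hat u(0)|+|D_w^2\hat u(0)|\preceq r^{1/2},
\end{equation}
because the left side controls $r|\nabla_vu(z_0)|+r^2|D_v^2u(z_0)|$. If $\Theta(Q_1)\subset\{x_3>0\}$, this is Proposition~\ref{prop:sch} for $\hat u-u(z_0)$. By Lemma~\ref{lem:clock}, the only remaining case is
\[
\epsilon\ne0,\qquad W>0,\qquad s_0:=x_{0,3}/(r^2W)\in(0,1).
\]

\step{Part (ii): the initial-value problem} In this case $\hat u$ solves its equation in $Q_1\cap\{s>-s_0\}$. Its initial value $\hat g(y,w)=\hat u(-s_0,y,w)$ consists of incoming values of $u$. On the initial slice, $(t,x')$ depends only on $y$, with Lipschitz constant $\preceq r^2$. So \eqref{eq:G} gives
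\[
|\nabla_w\hat g|+|D_w^2\hat g|\preceq r,\qquad|\hat g(y,w)-\hat g(0,w)|\preceq r|y|^{2/3}.
\]
Let $u_1=\hat u-\hat g(0,0)-\nabla_w\hat g(0,0)\cdot w$. Then
\[
\|u_1\|_{L^\infty}\preceq r^{1/2},\qquad\|\hat\cL u_1\|_{C^\theta}\preceq r,\qquad|u_1(-s_0,y,w)|\preceq r\bigl(|w|^2+|y|^{2/3}\bigr).
\]
Consider
\[
\mathcal B=\bigl(|y|^2+|w|^6+s_0^3\bigr)^{1/3}+M(s+s_0).
\]
The first term has absolutely bounded derivatives $w\cdot\nabla_y$, $\nabla_w$ and $D_w^2$ on $Q_1$. Hence $\hat\cL\mathcal B\ge1$ for some $M\preceq1$. Also $\mathcal B\ge\frac12(|w|^2+|y|^{2/3})$, which controls $u_1$ on the initial slice and near the lateral boundary. Lemma~\ref{lem:comp}(ii) gives $|u_1|\preceq r^{1/2}\mathcal B$. In particular, $|u_1|\preceq r^{1/2}s_0$ in $Q_{\sqrt{s_0}}$.

Apply Proposition~\ref{prop:sch} to $u_1$ in this smaller cylinder, after a dilation. It gives
\[
\sqrt{s_0}\,|\nabla_wu_1(0)|+s_0|D_w^2u_1(0)|\preceq r^{1/2}s_0+rs_0 .
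\]
This proves \eqref{eq:goal}.
\end{proof}

\section{Regularity for the Landau Equation}\label{sec:reg}

Let $f$ be the solution of Proposition~\ref{prop:global}. In this section constants may depend on the data and on a bounded time interval. A quantity attached to a point $z_0$ is called \emph{tempered} if it is at most $C\langle v_0\rangle^m$ for some $m$. It is called \emph{Gaussian} if it is at most $Ce^{-\alpha'|v_0|^2}$ for some $\alpha'>0$. The product of a tempered and a Gaussian quantity is Gaussian.

\subsection{Negative Times and Flattening}

For $t>0$ we have $\cL f=S:=qf+Kf$, where $A,B,q$ are given by \eqref{eq:A} with $\psi=f$. For $t<0$, define
\[
f=f_0+t\dot f_0,\qquad A(t)=A(0),\qquad B(t)=B(0),\qquad S=\cL f .
\]
Put derivatives on the Gaussian factor of each convolution. Then $\dot f_0$ has Gaussian derivatives up to order three, so $S$ and its first derivatives are Gaussian for $t<0$. The definition of $\dot f_0$ says exactly that $S(0^-)=q(0)f_0+Kf_0$. Since $f$ is continuous in $L^2$ at $t=0$, the equation $\cL f=S$ holds on the whole time axis.

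The compatibility conditions extend the boundary law to $t<0$. The diffuse law holds there as it stands. The in-flow law holds with $g(t)=g(0)+t\partial_tg(0)$.

Near a boundary point, after a rotation, $\Omega=\{x_3>\Psi(x')\}$ with $\Psi\in C^3$. Set
\[
\hat x=(x',x_3-\Psi(x')),\qquad\hat v=\mathsf Tv=(v',v_3-\nabla\Psi(x')\cdot v').
\]
This map has Jacobian one. It carries weak solutions and their traces to weak solutions in the half-space and their traces. The new coefficients are $\mathsf TA\mathsf T^{\mathsf T}$ and $\mathsf TB+D^2\Psi[v',v']e_3$. Away from $\partial\Omega$ we use instead a translation that makes $\hat x_3\ge1$. We fix finitely many such charts, with compact subsets that cover $\overline\Omega$, and write $\hat f$ for $f$ in a chart. The set $U$ of Assumption~\ref{as:lin} is always taken with a sufficiently large tempered $\Lambda$.

In a boundary chart, $\fj_f(t,x')=\int_{\hat v_3<0}\hat f\,\mathsf k\,|\hat v_3|\,d\hat v$, where $\mathsf k=\mh(1+|\nabla\Psi|^2)^{-1/2}$ is Gaussian together with $\nabla_{x'}\mathsf k$. Let $\Delta=|t-t_1|+|x'-x_1'|$ and $0<\kappa'<1$. Suppose that for outgoing $\hat v$,
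\begin{equation}\label{eq:flux}
|\hat f(t,x',0,\hat v)-\hat f(t_1,x_1',0,\hat v)|\le Ce^{-\alpha'|\hat v|^2}(1+|\hat v_3|^{-s})\Delta^{\kappa'}\qquad\text{with }s<2 .
\end{equation}
Integration in $\hat v$ then shows that $\fj_f\in C^{\kappa'}$.

\subsection{H\"older Continuity of the Coefficients}

\begin{lemma}\label{lem:rough}
There is $\theta\in(0,\frac14]$ such that, on the unit ball about $z_0$ within $\R\times\overline\Omega\times\R^3$, the $C^\theta$ norms of $f$ and $S$ are Gaussian and those of $A$ and $B$ are tempered.
\end{lemma}

\begin{proof}
Work in a chart, and let $A_0$ be the value of $\mathsf T\sigma\mathsf T^{\mathsf T}$ at $z_0$. By Lemma~\ref{lem:coef}, the diffusion matrix lies between $\frac14A_0$ and $4A_0$ on $U$. Its velocity gradient, the drift and $A_0^{\pm1}$ are tempered. Multiplying $x$ and $v$ by $A_0^{-1/2}$ preserves $Y$ and maps half-spaces to half-spaces. After a further dilation of tempered inverse ratio, all constants in Proposition~\ref{prop:DG}(ii) are absolute.

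Consequently, for $\varsigma\le\varsigma_0$ and $r\le1/(8\Lambda)$, there is a Gaussian $E$ such that
\begin{equation}\label{eq:rough}
|\hat f(z)-\hat f(z_0)|\le E\,r^{-\varsigma}|z-z_0|^{\varsigma/3}\qquad(z\in\overline U,\ t\le t_0),
\end{equation}
provided the incoming values in $Q_r(z_0)$ have a Gaussian $\Ck^\varsigma$ seminorm. Here we used that $\dk(z,z_0)$ is at most a tempered multiple of $|z-z_0|^{1/3}$. Points outside the small cylinder are covered by the Gaussian bound on $f$.

For in-flow, the proviso holds with $r=1/(8\Lambda)$. For diffuse reflection, first let $z_0$ be outgoing and take $r=\min\{1,|\hat v_{0,3}|\}/(8\Lambda)$. Then $Q_r(z_0)$ has no incoming point, and \eqref{eq:rough} gives \eqref{eq:flux} with $s=\varsigma_0$ and $\kappa'=\varsigma_0/3$. Thus $\fj_f$ is H\"older continuous. By \eqref{eq:diffuse}, the proviso now holds at every point, with $r=1/(8\Lambda)$ and a smaller $\varsigma$.

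In both cases $f$ has a Gaussian $C^\theta$ norm for some $\theta>0$. For $t\ge0$, put the increments on $f$ in the convolutions \eqref{eq:A} and \eqref{eq:K}. This gives the bounds for $A$, $B$ and $S$, and shows that $S(0^+)=S(0^-)$. The bounds for $t\le0$ were noted above.
\end{proof}

\subsection{Derivative Bounds and Strong Solutions}

\begin{proposition}\label{prop:reg}
The conclusions of Theorem~\ref{thm:in}(ii) hold for both boundary laws. For diffuse reflection, $\fj_f\in C^\kappa([0,T]\times\partial\Omega)$ with $\kappa=\frac13(2+\frac\theta2)\in(\frac23,1)$.
\end{proposition}

\begin{proof}
\step{The flux} By Lemma~\ref{lem:rough}, Assumption~\ref{as:lin} holds at every point of a chart for $u=\hat f/E$, with $\Lambda$ tempered and $E$ Gaussian. Theorem~\ref{thm:lin}(i) gives \eqref{eq:flux} with $s=2-\frac\theta2$ and $\kappa'=\kappa$. For $\Delta\ge1/\Lambda$ that inequality is trivial. Hence $\fj_f\in C^\kappa$.

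\step{The bounds \eqref{eq:T4}} After enlarging $E$, condition \eqref{eq:G} also holds. For diffuse reflection this follows from \eqref{eq:diffuse} and $\kappa>\frac23$. For in-flow it follows from Assumption~\ref{as:data}, since the incoming set is convex in the chart. Theorem~\ref{thm:lin}(ii) now gives
\begin{equation}\label{eq:flat}
|\nabla_{\hat v}\hat f|\le E\hat\rho^{-1/2},\qquad|D_{\hat v}^2\hat f|\le E\hat\rho^{-3/2},
\end{equation}
with a new Gaussian $E$. In a boundary chart, $\hat x_3$ is comparable to $d(x)$, and $|\hat v_3|$ is comparable to $|n(x',\Psi(x'))\cdot v|$. This normal differs from $n(p(x))$ by $O(d(x))$. Hence $\min\{1,\rho\}\le C\la\hat\rho$. This proves \eqref{eq:T4} for the velocity derivatives, and the equation $\cL f=S$ gives it for $Yf$.

\step{Square integrability} We have $\int_\R(d^{1/3}+|s|)^{-3}ds=d^{-2/3}$, which is integrable near $d=0$. So \eqref{eq:T4} puts $\la^m\nabla_vf$, $\la^mD_v^2f$ and $\la^mYf$ in $L^2$ for every $m$. Since $Lf=-\cA_0f-Kf$ and $\Gamma(f,f)=(\cA_f-\cA_0)f$, the bounds \eqref{eq:coef} do the same for the collision terms.

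\step{The $\Ck^{1/2}$ bound} On compact sets, Taylor's formula shows that the flattening map increases $\dk$ by at most a constant factor. So we may work in a chart, drop the hats, and consider only nearby points with $x_3>0$. Interior charts are treated in the same way. By \eqref{eq:flat} and the equation,
\[
|\nabla_vf|\le C(1+|v_3|^{-1/2}),\qquad|Yf|\le C(1+|v_3|^{-3/2}).
\]

First fix $(t,x)$ and let $l=|v-\tilde v|$. Shift both velocities by $\pm2le_3$, with the sign of $v_3$. The segment joining the shifted velocities lies in $\{|v_3|\ge l\}$. Integrating $\nabla_vf$ along the three segments gives
\begin{equation}\label{eq:vhold}
|f(t,x,v)-f(t,x,\tilde v)|\le Cl^{1/2}.
\end{equation}

Now let $l=\dk(z_2,z_1)$, and let $\pm$ be the sign of $v_{1,3}$. Define
\[
t_*=t_1\pm2l^2,\qquad x_*=x_1+(t_*-t_1)(v_1\pm10le_3),\qquad v_i^*=\frac{x_*-x_i}{t_*-t_i}\quad(i=1,2).
\]
Then $x_{*,3}>0$, so the segments from $x_i$ to $x_*$ stay in the half-space. We have $v_1^*=v_1\pm10le_3$ and
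\[
v_2^*=v_1+\frac{x_1-x_2+(t_2-t_1)v_1}{t_*-t_2}\pm10l\,\frac{t_*-t_1}{t_*-t_2}\,e_3 .
\]
The first fraction has norm at most $l$, and the second lies in $[\frac23,2]$. Thus $|v_{i,3}^*|\ge5l$ and $|v_i^*-v_1|\le21l$. The free flight from $(t_i,x_i,v_i^*)$ to $(t_*,x_*,v_i^*)$ lasts at most $3l^2$, so it changes $f$ by at most $Cl^{1/2}$. Together with three applications of \eqref{eq:vhold}, this gives $|f(z_1)-f(z_2)|\le Cl^{1/2}$.
\end{proof}

\section{Uniqueness and Continuous Dependence}

\begin{proposition}\label{prop:uniq}
There is $\delta_*\in(0,\delta]$ with the following property. Let $f$ be the solution of Proposition~\ref{prop:global}. Let $\tilde f$ be a weak solution on $[0,T]$, for the same type of boundary law, with $\|\tilde f\|_\alpha\le\delta_*$. Put $h=\tilde f-f$ and $\fe(s)=\|h(s)\|^2+\int_0^T\|\tilde g-g\|_\Sigma^2$. Then, for some $C_T,\theta_T>0$ independent of $\tilde f$,
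\[
\sup_{t\le T}\|h(t)\|^2+\int_0^TZ(h)^2\,dt\le C_T\,\fe(0)^{\theta_T}.
\]
\end{proposition}

\begin{proof}
We have $Yh+Lh=S:=\Gamma(\tilde f,h)+\Gamma(h,f)$. By Proposition~\ref{prop:coll}(iii),
\[
\|S\|_{V'}^2\le C\delta_*^2\|h\|_V^2+C\int_\Omega|f|_V^2|h|_2^2\,dx .
\]
Integrating the square of the gradient bound \eqref{eq:T4} in the normal velocity gives $|f|_V^2\le C_T(1+|\log d(x)|)$. Also $|h|_2\le C$. Splitting $\Omega$ at $d=\eta\in(0,\frac12]$, we get
\[
\int_\Omega|f|_V^2|h|_2^2\,dx\le C_T\log(1/\eta)\|h\|^2+C_T\eta^{1/2}.
\]

Apply Proposition~\ref{prop:energy} to $h$. In the diffuse case, apply it instead to $h-m\mh$, where $m=|\Omega|^{-1}\iint\mh h$. This function satisfies the same equation and boundary law. By \eqref{eq:mass}, $m$ is constant, so $|m|\le C\|h(s)\|$ for every $s$. For small $\delta_*$ we obtain, for $0\le s\le t\le T$,
\begin{equation}\label{eq:gron}
\|h(t)\|^2+\int_s^tZ(h)^2\le C_T\bigl(\fe(s)+\eta^{1/2}\bigr)+C_T\log(1/\eta)\int_s^t\|h\|^2 .
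\end{equation}
For $t-s\le1/(4C_T)$, Gr\"onwall's lemma yields $\|h(t)\|^2\le C_T(\fe(s)+\eta^{1/2})\eta^{-1/4}$. Take $\eta=\min\{\fe(s)^2,\frac12\}$, or let $\eta\to0$ if $\fe(s)=0$. Since $\fe$ is bounded, this gives $\fe(t)\le C_T'\,\fe(s)^{1/2}$.

Finitely many such steps cover $[0,T]$, and they bound $\sup\|h\|^2$ by a power of $\fe(0)$. Insert this in \eqref{eq:gron} with $s=0$ and $\eta=\min\{\fe(0),\frac12\}$ to bound the integral of $Z(h)^2$. If $\fe(0)=0$, we already have $h=0$.
\end{proof}

\section{Proof of the Main Results}

\begin{proof}[Proof of Theorems~\ref{thm:in} and \ref{thm:diff} and of Corollary~\ref{cor:decay}]
Take $\lambda_*$ from Proposition~\ref{prop:global} and $\delta_*$ from Proposition~\ref{prop:uniq}. Proposition~\ref{prop:global} gives the solution, its nonnegativity, and the estimates \eqref{eq:T2}, \eqref{eq:T3} and \eqref{eq:T5}. The last of these is Corollary~\ref{cor:decay}. Since $\|f\|\le C\|f\|_\alpha$, it also gives the first inequality in \eqref{eq:T1} once $C_*$ is large. Then decrease $\varepsilon_*$ so that $C_*\varepsilon_*\le\delta_*/2$. None of these constants involves derivatives of the data. In the diffuse case, mass conservation is \eqref{eq:mass} with $\varphi=1$. This proves part (i) of both theorems.

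Part (ii) and the regularity of the flux are Proposition~\ref{prop:reg}. Part (iii) is Proposition~\ref{prop:uniq}. The fluxes converge because $\|\fj_h\|_{L^2(\partial\Omega)}\le C\|\tau_+h\|_\Sigma$.
\end{proof}

\end{document}
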